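\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{note}{\medskip\noindent\refstepcounter{theorem}{\bf Remark~\arabic{theorem}}\ }{\smallskip}
\newenvironment{pf}{\noindent{\bf Proof}\quad}{\hfill$\blacksquare$\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\id}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf Almost maximally entangled PPT states revealed by non-decomposable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
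\noindent
We construct states of $N+M$ qubits that have positive partial transpose, and hence no distillable entanglement, but whose entanglement cost and relative entropy of entanglement are $N-O(\log N)$. Their trace distance from the separable states is at least $1-O(2^{-N}N^2\log N)$. For arbitrary states the corresponding limits are $N$ and $1-2^{-N}$. Here $M=O(N^2\log N)$, and $M=O(N)$ suffices to reach any fixed fraction of $N$ ebits below one. Each state is detected by a family of positive maps that are non-decomposable whenever they are not completely positive.
\end{abstract}

\section{Introduction}
\label{sec:1}

Separable states have positive partial transpose (PPT) \cite{Per}, but the converse fails outside the smallest dimensions \cite{HHH1,H1}. No entanglement can be distilled from a PPT state \cite{HHH2}, although preparing an entangled one always consumes entanglement at a positive rate \cite{VC,YHHS}. A positive map can detect such a state only if it is non-decomposable, i.e.\ not the sum of a completely positive (CP) map and a CP map composed with transposition.

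Piani \cite{Piani} obtained non-decomposable maps, together with PPT entangled states of $N+N$ qubits, from vectors labelled by the points of a lattice. These states are very weakly entangled. Each is a mixture of one Bell vector, with weight $1/(3^N+1)$, and of the separable state $\big((\id-P_+)/3\big)^{\otimes N}$, where $P_+$ is a two-qubit Bell projector. This leaves the question of how strongly entangled a PPT state can be. If the smaller party has dimension $d$, every state has entanglement cost and relative entropy of entanglement at most $\log d$, and lies within trace distance $1-1/d$ of a separable state.

Beigi and Shor \cite{BS} proved that the distance of PPT states from the separable ones can tend to one. Badzi\c{a}g et al.\ \cite{BHHJS} reached distance $1-\epsilon$ with $d=2^{O(\log^2(1/\epsilon))}$, and Rutkowski et al.\ \cite{RSCH} state that $d=O(\epsilon^{-3})$ suffices.\footnote{We could not confirm the PPT property in \cite{RSCH}. The $2\times2$ block matrix required to be positive in its Appendix A has singular diagonal blocks and invertible off-diagonal blocks. Nothing below depends on this point.} For the Schmidt number, linear lower bounds \cite{HLLM} were recently raised to $d-O(\sqrt d)$ by Johnston and Lovitz \cite{JL}. Their states, however, are exponentially small perturbations of separable states. As for irreversibility, Sen and Lami \cite{SL} find a gap of about $\frac12\log d$ between cost and distillable entanglement for flower states, which are not PPT. Their gap persists under all non-entangling operations.

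Here we show that PPT states attain all three universal limits, up to polylogarithmic factors in $d$. In particular, distance $1-\epsilon$ is reached with $d=\epsilon^{-1}\,{\rm polylog}(1/\epsilon)$, and the gap between cost and distillable entanglement under local operations and classical communication (LOCC) can be $(1-o(1))\log d$. Unlike in \cite{Piani,BHHJS,RSCH}, the two parties have different sizes. The larger dimension is quasi-polynomial in $d$, or polynomial if an arbitrarily small loss in the exponent is accepted.

Section \ref{sec:2} relates positive maps and entanglement measures to the range of a state, and proves a general theorem on shrinking one party. Section \ref{sec:3} introduces PPT states with Gaussian weights on a lattice, and applies that theorem to their tensor powers.

\section{Positive maps and entangled subspaces}
\label{sec:2}

All spaces are finite-dimensional. We write $\|\cdot\|$ for the operator norm, $\log$ for the binary logarithm, and $T_\cB$ for transposition on the second factor of $\cA\otimes\cB$. The distillable entanglement and the entanglement cost under LOCC are $E_D$ and $E_C$. The relative entropy of entanglement is $E_R(\rho)=\min_\sigma\Tr\rho(\log\rho-\log\sigma)$, with $\sigma$ separable.

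Let $S\subseteq\cA\otimes\cB$ be a nonzero subspace with projector $P$. Define
\[
\mu(S)=\max_{\|x\|=\|y\|=1}\bra{x\otimes y}P\ket{x\otimes y},
\qquad
\nu(S)=\sup_{m\ge1}\ \max_{\phi\in S^{\otimes m},\,\|\phi\|=1}\big(\Tr\phi_\cA^2\big)^{1/m},
\]
where $\phi_\cA$ is the reduced state of $\phi$ on $\cA^{\otimes m}$. For real $\lambda$, consider the map
\begin{equation}
\label{eq:map}
\Lambda_\lambda[X]=\lambda\,\Tr(X)\,\id_\cB-\Tr_\cA\big[(X^T\otimes\id)P\big].
\end{equation}
Its Choi matrix $\sum_{i,j}\ket i\bra j\otimes\Lambda_\lambda[\ket i\bra j]$ is $\lambda\id-P$.

\begin{proposition}
\label{pr:range}
Let $\rho$ be a PPT state with range $S$, and put $\mu=\mu(S)$, $\nu=\nu(S)$.
\begin{itemize}
\item[(i)] Every state $\sigma$ of Schmidt number at most $k$ satisfies $\frac12\|\rho-\sigma\|_1\geq1-k\mu$. Moreover, $E_R(\rho)\geq\log(1/\mu)$.
\item[(ii)] $E_D(\rho)=0$ and $E_C(\rho)\geq\log(1/\nu)$.
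\item[(iii)] $\Lambda_\lambda$ is positive if and only if $\lambda\geq\mu$, and it is $k$-positive if $\lambda\geq k\mu$. It is CP for $\lambda\geq1$, and it is not decomposable for $\lambda<1$.
\end{itemize}
\end{proposition}

\begin{pf}
If $\phi=\sum_{j=1}^k\sqrt{s_j}\,x_j\otimes y_j$ is the Schmidt decomposition of a unit vector, then $\|P\phi\|\leq\sqrt\mu\sum_j\sqrt{s_j}\leq\sqrt{k\mu}$. Hence $\Tr P\sigma\leq k\mu$, while $\Tr P\rho=1$. Both claims in (i) follow by monotonicity under the measurement $\{P,\id-P\}$.

The first claim in (ii) is proved in \cite{HHH2}. By \cite{HHT}, $E_C(\rho)=\lim_m E_F(\rho^{\otimes m})/m$, where $E_F$ is the entanglement of formation. Every vector $\phi$ in a decomposition of $\rho^{\otimes m}$ lies in $S^{\otimes m}$, so its entropy of entanglement is at least $-\log\Tr\phi_\cA^2\geq m\log(1/\nu)$.

For (iii), a map is $k$-positive exactly when its Choi matrix is nonnegative on vectors of Schmidt rank at most $k$ \cite{TH}. It is CP exactly when that matrix is positive. The Choi matrix of a decomposable map has nonnegative expectation on all PPT states, whereas $\Tr[(\lambda\id-P)\rho]=\lambda-1$.
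\end{pf}

\begin{note}
\label{rem:limits}
Let $\dim\cA=d$. By Cauchy--Schwarz, a pure state is at most $d$ times its dephasing in the Schmidt basis. Thus every state $\rho$, PPT or not, satisfies $\rho\leq d\sigma$ for some separable state $\sigma$. It follows that
\[
\tfrac12\|\rho-\sigma\|_1\leq1-1/d,\qquad E_R(\rho)\leq\log d,\qquad \mu(S)\geq1/d .
\]
Also $E_C(\rho)\leq\log d$ and $\nu(S)\geq1/d$. These limits hold for every dimension of $\cB$.
\end{note}

We shall control $\mu$ and $\nu$ through two quantities that behave well under tensor products. Take an isometry $V:\cE\to\cA\otimes\cB$ onto $S$ and write $V=\sum_a\ket a\otimes X_a$, so that $\sum_aX_a^\dagger X_a=\id$. Put
\[
\kappa(S)=\Big\|\sum_aX_aX_a^\dagger\Big\|=\|\Tr_\cA P\|,
\qquad
\omega(S)=\Big\|\sum_aX_a\otimes X_a^\dagger\Big\| .
\]
Neither depends on the choice of $V$ or of the orthonormal basis of $\cA$. Clearly
\begin{equation}
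\label{eq:mult}
\kappa(S^{\otimes n})=\kappa(S)^n,\qquad\omega(S^{\otimes n})=\omega(S)^n,\qquad\dim S\leq\kappa(S)\dim\cB .
\end{equation}
For unit vectors $x,y,e$ we have
\[
|\bra{x\otimes y}V\ket e|^2\leq\sum_a|\bra yX_a\ket e|^2=\bra{y\otimes e}\sum_aX_a\otimes X_a^\dagger\ket{e\otimes y},
\]
and therefore
\begin{equation}
\label{eq:muomega}
\mu(S)\leq\omega(S).
\end{equation}
The bound \eqref{eq:muomega} is Montanaro's partial transposition bound \cite{Mon}, applied to the pair $\cB,\cE$. Multiplicative bounds of this kind, including ones for the purity, are studied in \cite{FN}.

The next theorem shows that if $\omega$ is small and $\kappa$ is moderate, then $\cA$ can be replaced by a space that is nearly as small as Remark \ref{rem:limits} permits. Taking a tensor power and then shrinking it at random is analogous to the use of randomized graph products in \cite{Feige}. The net argument is the usual one for random subspaces \cite{HLW}.

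\begin{theorem}
\label{th:compress}
Let $S\subseteq\cA\otimes\cB$ with $D=\dim\cB\geq2$. Let $K\geq\max\{1,\kappa(S)\}$ and $\Delta=K\ln(2KD)$. Suppose that the integer $d$ satisfies
\[
10^5\Delta^3\leq d\leq1/\omega(S).
\]
Then there is a linear map $G:\cA\to\C^d$ such that $G\otimes\id$ is injective on $S$, and $S'=(G\otimes\id)S$ satisfies
\[
\mu(S')\leq128\,\Delta/d,\qquad\nu(S')\leq10^5\Delta^3/d .
\]
\end{theorem}

\begin{pf}
We use two standard facts.
\begin{itemize}
\item Let $B_k$ be fixed $m_1\times m_2$ matrices with $\|\sum B_kB_k^\dagger\|\le v$ and $\|\sum B_k^\dagger B_k\|\leq v$. Let $\gamma_k$ be independent standard real Gaussians, or independent uniform signs. Then $Y=\sum\gamma_kB_k$ satisfies \cite[Theorem 4.1.1]{Tropp}
\begin{equation}
\label{eq:tropp}
\Ex\|Y\|\leq\sqrt{2v\ln(m_1+m_2)},\qquad\Pr(\|Y\|\geq s)\leq(m_1+m_2)e^{-s^2/2v}.
\end{equation}
\item An $L$-Lipschitz function of a standard real Gaussian vector exceeds its mean by $s$ with probability at most $e^{-s^2/2L^2}$ \cite[Theorem 5.6]{BLM}.
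\end{itemize}

Let $G$ have independent standard complex Gaussian entries, with $\Ex|G_{ja}|^2=1$. Then
\[
V':=(G\otimes\id)V=\sum_{j=1}^d\ket j\otimes Z_j,\qquad Z_j=\sum_aG_{ja}X_a ,
\]
and the $Z_j$ are independent copies of one random matrix $Z$. Put $\ell=\ln(2KD)$, so that $1\leq\ell\leq\Delta$. Since $\dim\cE\leq KD$, we may apply \eqref{eq:tropp} to $Z$ with $v=K$ and $m_1+m_2\leq e^\ell$. This gives $\Pr\big(\|Z\|^2\geq2K(\ell+s)\big)\leq e^{-s}$ and
\begin{equation}
\label{eq:moments}
\Ex\|Z\|\leq\sqrt{2\Delta},\qquad\Ex\|Z\|^2\leq4\Delta,\qquad\Ex\|Z\|^4\leq20\Delta^2 .
\end{equation}

Now let $A_j=f(Z_j)$, where $f$ is matrix-valued and $\|f(Z)\|\leq\beta\|Z\|^2$. Suppose that the two dimensions of $f(Z)$ add up to at most $e^{2\ell}$, as they do in every use below. Symmetrize with random signs, apply \eqref{eq:tropp} with $v=\sum\|A_j\|^2$, and use Jensen's inequality. For every $J\subseteq\{1,\dots,d\}$ this gives
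\begin{equation}
\label{eq:sym}
\Ex\Big\|\sum_{j\in J}(A_j-\Ex A_j)\Big\|\leq4\sqrt{\ell d\,\Ex\|A_1\|^2}\leq18\,\beta\Delta\sqrt{\ell d}.
\end{equation}
We describe three events, each of which fails with probability at most $1/4$.

\smallskip
\emph{First event: $V'$ is well conditioned.} The matrix $H=V'^\dagger V'=\sum_jZ_j^\dagger Z_j$ has mean $d\,\id$. By \eqref{eq:sym} and Markov's inequality, $H\geq(d/2)\id$ except with probability $36\sqrt{\Delta^3/d}<1/4$. On this event $V'$ is injective, and the projector onto $S'$ satisfies
\begin{equation}
\label{eq:proj}
P'=V'H^{-1}V'^\dagger\leq(2/d)\,V'V'^\dagger .
\end{equation}

\emph{Second event: product vectors.} For a unit vector $\xi\in\C^d$, the matrix $Z_\xi=\sum_j\bar\xi_jZ_j$ is distributed as $Z$. By \eqref{eq:muomega}, $\|\sum_ac_aX_a\|\leq\|c\|/\sqrt d$ for every vector $c$. So $\|Z\|$ is a $(2d)^{-1/2}$-Lipschitz function of the underlying real Gaussians, and
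\[
\Pr\big(\|Z_\xi\|>\sqrt{2\Delta}+\sqrt5\,\big)\leq e^{-5d}.
\]
The unit sphere of $\C^d$ has a $\frac12$-net with at most $25^d$ points. The supremum of $\|Z_\xi\|$ over the sphere is at most twice its maximum over the net. Hence $\sup_\xi\|Z_\xi\|\leq8\sqrt\Delta$, except with probability $(25e^{-5})^d<1/4$. Since $V'^\dagger(\xi\otimes y)=Z_\xi^\dagger y$, the first two events and \eqref{eq:proj} give $\mu(S')\leq128\Delta/d$.

\smallskip
\emph{Third event: purities.} On $\cE\otimes\cE$ define
\[
F=\sum_{j,k=1}^dF_{jk},\qquad F_{jk}=Z_k^\dagger Z_j\otimes Z_j^\dagger Z_k .
\]
A unit vector $\phi\in S'^{\otimes m}$ has the form $V'^{\otimes m}\psi$, and on the first event $\|\psi\|^2\leq(2/d)^m$. Writing out the entries of its reduced state, and reordering tensor factors, we get
\[
\Tr\phi_\cA^2=\bra{\psi\otimes\psi}F^{\otimes m}\ket{\psi\otimes\psi}\leq\big(4\|F\|/d^2\big)^m .
\]
Thus $\nu(S')\leq4\|F\|/d^2$, and it remains to bound $\|F\|$.

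The terms with $j=k$ contribute at most $20d\Delta^2$ to $\Ex\|F\|$. The sum of the other terms is four times the average, over all subsets $J\subseteq\{1,\dots,d\}$, of
\[
F_J=\sum_{j\in J,\ k\notin J}F_{jk}=\sum_{k\notin J}(Z_k^\dagger\otimes\id)\,W_J\,(\id\otimes Z_k),
\qquad W_J=\sum_{j\in J}Z_j\otimes Z_j^\dagger .
\]
The mean of $Z\otimes Z^\dagger$ is $W=\sum_aX_a\otimes X_a^\dagger$, and $\|W\|\leq1/d$. By \eqref{eq:sym}, $\Ex\|W_J\|\leq19\Delta\sqrt{\ell d}$.

Condition on the $Z_j$ with $j\in J$. The summands of $F_J$, indexed by $k$, are then independent, and each has mean
\[
\sum_a(X_a^\dagger\otimes\id)W_J(\id\otimes X_a)=\sum_{j\in J}(\id\otimes Z_j^\dagger)\,W^\dagger\,(Z_j\otimes\id).
\]
This mean has norm at most $d^{-1}\sum_{j\in J}\|Z_j\|^2$. Apply \eqref{eq:sym} conditionally, with $\beta=\|W_J\|$, and then average using \eqref{eq:moments}:
\[
\Ex\|F_J\|\leq4d\Delta+18\cdot19\,\ell d\Delta^2\leq346\,d\Delta^3 .
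\]
Therefore $\Ex\|F\|\leq1404\,d\Delta^3$, and $\|F\|\leq5616\,d\Delta^3$ except with probability $1/4$. Together with the first event, this gives the bound on $\nu(S')$.

All three events occur simultaneously with probability at least $1/4$.
\end{pf}

A local operator preserves the PPT property. We therefore need a PPT state whose range has $\ln(1/\omega)$ much larger than $\ln\kappa$, since a tensor power of it will meet the hypotheses of Theorem \ref{th:compress}. This is delicate, because a PPT state whose rank does not exceed that of its larger marginal is separable \cite{HLVC}. We shall find states with $\ln\kappa$ of order $h^2$ and $\ln(1/\omega)$ at least of order $h$, for arbitrarily small $h$.

\section{A class of $2^N\times2^M$ bound entangled states}
\label{sec:3}

Let $\cL=\mathbb Z+i\mathbb Z$. Fix positive integers $p,q$ with $h:=p/q\leq1/8$. To each pair $(a,b)\in\cL^2$ assign the weight
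\[
g(a,b)=\exp\Big(-\frac\pi p\,|a-ihb|^2\Big).
\]
It is invariant under the translations
\begin{equation}
\label{eq:shift}
(a,b)\mapsto(a+ipk,\ b+qk),\qquad k\in\cL .
\end{equation}
We denote an orbit by $[a,b]$. The translation \eqref{eq:shift} changes $a$, $b$, $b-a$ and $b+a$ by $ipk$, $qk$, $(q-ip)k$ and $(q+ip)k$, respectively. So a sum over orbits can be evaluated by letting any one of these four quantities run over its residues, while the other coordinate runs over all of $\cL$. We use this repeatedly. All the series below converge absolutely.

Let $\cA$, $\cB$ and $\cE$ have orthonormal bases labelled by $\cL/p\cL$, $\cL/q\cL$ and $\cL/(q-ip)\cL$. Their dimensions are $p^2$, $q^2$ and $p^2+q^2$. Labels in kets are always read modulo the appropriate sublattice. Define
\[
V_0=\sum_{[a,b]}g(a,b)\,\big(\ket a\otimes\ket b\big)\bra{b-a}:\ \cE\to\cA\otimes\cB .
\]
Its columns, and its blocks in the expansion $V_0=\sum_{a\in\cL/p\cL}\ket a\otimes Y_a$, are
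\[
v_e=\sum_{a\in\cL}g(a,a+e)\ket a\otimes\ket{a+e},\qquad Y_a=\sum_{b\in\cL}g(a,b)\ket b\bra{b-a}.
\]
Our basic unnormalized state is
\begin{equation}
\label{eq:R}
R=V_0V_0^\dagger=\sum_{[a,b]}\sum_{u\in\cL}g(a,b)\,g(a+u,b+u)\,\ket a\bra{a+u}\otimes\ket b\bra{b+u},
\end{equation}
and we write $S_{p,q}$ for its range. One may view $R$ as a lattice analogue of a bound entangled Gaussian state of $2+2$ modes \cite{WW}, made periodic in the manner of \cite{GKP}. No result about Gaussian states will be needed.

\begin{lemma}
\label{le:ppt}
$R$ has positive partial transpose.
\end{lemma}

\begin{pf}
The complex numbers $u$ and $-ihu$ are orthogonal as vectors in the plane. So for every $z\in\C$,
\[
|z|^2+|z+u-ihu|^2=|z-ihu|^2+|z+u|^2 .
\]
With $z=a-ihb$, this reads
\[
g(a,b)\,g(a+u,b+u)=g(a,b+u)\,g(a+u,b).
\]
Insert this identity in \eqref{eq:R}, transpose the second factor, and rename $b+u$ as $b$. The result is
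\[
R^{T_\cB}=\sum_{[a,b]}\sum_{u\in\cL}g(a,b)\,g(a+u,b-u)\,\ket a\bra{a+u}\otimes\ket b\bra{b-u}=\sum_{f\in\cL/(q+ip)\cL}w_fw_f^\dagger,
\]
where $w_f=\sum_{a\in\cL}g(a,f-a)\ket a\otimes\ket{f-a}$.
\end{pf}

To estimate $\kappa$ and $\omega$, put $\varepsilon=e^{-p/6}$. All implied constants below are absolute. Uniformly in $w\in\C$ and $1\leq c\leq4$,
\begin{align}
\sum_{a\in\cL}e^{-c\pi|a-w|^2/p}&=\frac pc\,\big(1+O(\varepsilon)\big),\label{eq:G1}\\
\sum_{k\in\cL}e^{-\pi p|k-w|^2/4}&\leq1+O(\varepsilon).\label{eq:G2}
\end{align}
Indeed, by Poisson summation the first sum equals $(p/c)\sum_ke^{-\pi p|k|^2/c}e^{2\pi i\operatorname{Re}(\bar kw)}$. In the second sum at most one $k$ has $|k-w|<1/2$, and the remaining terms add up to $O(e^{-\pi p/16})$. In particular, $\sum_{k\neq0}e^{-\pi p|k|^2/4}=O(\varepsilon)$.

\begin{lemma}
\label{le:norms}
The following estimates hold:
\begin{align}
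V_0^\dagger V_0&\geq\frac p{2(1+h^2)}\,\big(1-O(\varepsilon)\big)\,\id,\label{eq:n1}\\
\Big\|\sum_aY_aY_a^\dagger\Big\|&\leq\frac p2\,\big(1+O(\varepsilon)\big),\label{eq:n2}\\
\Big\|\sum_aY_a\otimes Y_a^\dagger\Big\|&\leq\frac p{2+h+h^2}\,\big(1+O(\varepsilon)\big).\label{eq:n3}
\end{align}
\end{lemma}

\begin{pf}
We use the identity $|z|^2+|z+s|^2=2|z+s/2|^2+|s|^2/2$.

The matrix $V_0^\dagger V_0$ is symmetric with nonnegative entries. The orbits $[a',b']$ with $a'\equiv a$ modulo $p$ and $b'\equiv b$ modulo $q$ are exactly the $[a+pj,b]$ with $j\in\cL$. Hence the sum of the row labelled $e$ is
\[
\sum_{j\in\cL}\sum_{a\in\cL}g(a,a+e)\,g(a+pj,a+e).
\]
Apply the identity with $z=(1-ih)a-ihe$ and $s=pj$. By \eqref{eq:G1}, the inner sum equals
\[
e^{-\pi p|j|^2/2}\,\frac p{2(1+h^2)}\,\big(1+O(\varepsilon)\big).
\]
The diagonal entry $\|v_e\|^2$ is at least the term with $j=0$. So the off-diagonal entries of the row add up to $O(p\varepsilon)$, and Gershgorin's theorem gives \eqref{eq:n1}.

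The matrix $\sum_aY_aY_a^\dagger=\Tr_\cA R$ is also symmetric with nonnegative entries. By \eqref{eq:R}, the sum of the row labelled $b$ is
\[
\sum_{j\in\cL}\sum_{a\in\cL}g(a,b)\,g(a+pj,b+pj)\leq\sum_{j\in\cL}e^{-\pi p|j|^2/2}\,\frac p2\,\big(1+O(\varepsilon)\big).
\]
Here we used the identity with $z=a-ihb$ and $s=(1-ih)pj$, followed by \eqref{eq:G1}. This proves \eqref{eq:n2}.

For \eqref{eq:n3}, let $W_0=\sum_aY_a\otimes Y_a^\dagger$, and take $\alpha\in\cB\otimes\cE$ and $\beta\in\cE\otimes\cB$. Then
\[
\bra\alpha W_0\ket\beta=\sum_{[a,b,b']}g(a,b)\,g(a,b')\,\overline{\alpha(b,b'-a)}\,\beta(b-a,b'),
\]
where triples are taken modulo $(a,b,b')\mapsto(a+ipk,b+qk,b'+qk)$. The numbers $z=a-ihb$ and $z'=a-ihb'$ depend only on the orbit. Introduce the quadratic form
\[
Q(z,z')=|z|^2+|z'|^2-\operatorname{Im}(\bar zz')\geq\tfrac12\big(|z|^2+|z'|^2\big).
\]
Since $\operatorname{Im}(\bar zz')$ is antisymmetric,
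\[
g(a,b)\,g(a,b')=e^{-\pi Q(z,z')/2p}\,e^{-\pi Q(z',z)/2p}.
\]
Apply Cauchy--Schwarz, attaching the first factor to $\alpha$ and the second to $\beta$. The two resulting sums have the same form once $b$ and $b'$ are exchanged in the second. Therefore
\[
\|W_0\|\leq\max_{b,e}\ \sum_{k\in\cL}\sum_{a\in\cL}e^{-\pi Q(z,z')/p},\qquad\text{where }b'=a+e+(q-ip)k .
\]
As $h(q-ip)=p(1-ih)$, we can write
\[
z'=(1-ih)(z+s),\qquad s=-ip(k-w),
\]
with $w\in\C$ depending only on $b$ and $e$. For fixed $k$, completing the square in $z$ gives
\[
Q\big(z,(1-ih)(z+s)\big)=(2+h+h^2)\,|z-z_0|^2+Q_0
\]
for some $z_0$ and $Q_0$. The term linear in $h$ comes from $-\operatorname{Im}\big(\bar z(1-ih)z\big)=h|z|^2$. The minimum value satisfies
\[
Q_0\geq\min_z\tfrac12\big(|z|^2+|z+s|^2\big)=\tfrac14\,p^2|k-w|^2 .
\]
As $a$ varies, $z$ runs over a translate of $\cL$. Summing over $a$ by \eqref{eq:G1}, and then over $k$ by \eqref{eq:G2}, proves \eqref{eq:n3}.
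\end{pf}

\begin{proposition}
\label{pr:block}
There is an absolute constant $C_0$ such that, if $p\geq C_0\log(1/h)$, then $R$ has rank $p^2+q^2$ and
\[
\kappa(S_{p,q})\leq e^{2h^2},\qquad\omega(S_{p,q})\leq e^{-h/3}.
\]
\end{proposition}

\begin{pf}
For large $C_0$, the matrix $H_0=V_0^\dagger V_0$ is invertible by \eqref{eq:n1}. Then $V_0H_0^{-1/2}$ is an isometry onto $S_{p,q}$, with blocks $X_a=Y_aH_0^{-1/2}$. Hence
\begin{align*}
\kappa&\leq\|H_0^{-1}\|\,\Big\|\sum_aY_aY_a^\dagger\Big\|\leq(1+h^2)\big(1+O(\varepsilon)\big),\\
\omega&\leq\|H_0^{-1}\|\,\|W_0\|\leq\Big(1-\frac{h(1-h)}{2+h+h^2}\Big)\big(1+O(\varepsilon)\big).
\end{align*}
Choose $C_0$ so that both $O(\varepsilon)$ terms are at most $h^2/2$. For $h\leq1/8$, the fraction in the second line is at least $2h/5$, and $2h/5-h^2/2\geq h/3$.
\end{pf}

We now combine the two parts of the construction.

\begin{theorem}
\label{th:main}
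There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(i)] For all sufficiently large $N$ there is a PPT state on $\C^{2^N}\otimes\C^{2^M}$, with $M\leq CN^2\log N$, whose range $S$ satisfies
\[
\mu(S)\leq C\,\frac{N^2\log N}{2^N},\qquad\nu(S)\leq C\,\frac{(N^2\log N)^3}{2^N}.
\]
\item[(ii)] For every $\delta\in(0,1)$ and all $N\geq N_0(\delta)$ there is a PPT state on $\C^{2^N}\otimes\C^{2^M}$, with $M\leq CN\delta^{-1}\log(2/\delta)$, whose range $S$ satisfies
\[
\mu(S)\leq2^{-(1-\delta)N},\qquad\nu(S)\leq2^{-(1-\delta)N}.
\]
\end{itemize}
\end{theorem}

\begin{pf}
Let $h\leq1/8$ be a power of $1/2$. Let $p$ be the least power of two that is at least $C_0\log(1/h)$, and put $q=p/h$ and $n=3N/h$. The operator $R^{\otimes n}$ is PPT by Lemma \ref{le:ppt}. Its second party consists of
\[
M=2n\log q=O\big(Nh^{-1}\log(1/h)\big)
\]
qubits. By \eqref{eq:mult} and Proposition \ref{pr:block}, its range satisfies
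\[
\omega(S_{p,q}^{\otimes n})\leq e^{-N}\leq2^{-N},\qquad\kappa(S_{p,q}^{\otimes n})\leq K:=e^{6hN}.
\]
Thus $\Delta=K\ln(2K\cdot2^M)=O(KM)$. Whenever $10^5\Delta^3\leq2^N$, Theorem \ref{th:compress} applies with $d=2^N$ and provides a map $G$. Let
\begin{equation}
\label{eq:rho}
\rho=\frac{(G\otimes\id)\,R^{\otimes n}\,(G^\dagger\otimes\id)}{\Tr\big[(G\otimes\id)\,R^{\otimes n}\,(G^\dagger\otimes\id)\big]} .
\end{equation}
Transposition of the second party commutes with conjugation by $G$, so $\rho$ is PPT. Its range is $S=(G\otimes\id)S_{p,q}^{\otimes n}$, which satisfies $\mu(S)\leq128\Delta\,2^{-N}$ and $\nu(S)\leq10^5\Delta^3\,2^{-N}$.

For (i), take $1/(2N)<h\leq1/N$. Then $K\leq e^6$, and both $M$ and $\Delta$ are $O(N^2\log N)$. The condition $10^5\Delta^3\leq2^N$ holds for large $N$.

For (ii), take $\delta/64<h\leq\delta/32$. Then $K^3\leq2^{0.9\,\delta N}$, and $M$ is linear in $N$. So $10^5\Delta^3\leq2^{\delta N}$ for large $N$.
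\end{pf}

Proposition \ref{pr:range} turns these bounds into the announced result.

\begin{corollary}
\label{co:main}
Let $\rho$ be the PPT state of Theorem \ref{th:main}(i), and put $\mu_N=C\,2^{-N}N^2\log N$.
\begin{itemize}
\item[(i)] $E_D(\rho)=0$, while $E_C(\rho)\geq N-O(\log N)$ and $E_R(\rho)\geq N-O(\log N)$.
\item[(ii)] Every separable state $\sigma$ satisfies $\frac12\|\rho-\sigma\|_1\geq1-\mu_N$. Every state $\sigma$ of Schmidt number at most $k$ satisfies $\frac12\|\rho-\sigma\|_1\geq1-k\mu_N$.
\item[(iii)] The map \eqref{eq:map} built from the range of $\rho$ is positive and non-decomposable for all $\mu_N\leq\lambda<1$. It is $k$-positive and non-decomposable for all $k\mu_N\leq\lambda<1$.
\end{itemize}
For the states of Theorem \ref{th:main}(ii), $E_C$ and $E_R$ are at least $(1-\delta)N$, and statements (ii) and (iii) hold with $2^{-(1-\delta)N}$ in place of $\mu_N$.
\end{corollary}

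\begin{note}
By Remark \ref{rem:limits}, no state can have $E_C$ or $E_R$ larger than $N$, and $\mu_N$ cannot be replaced by anything smaller than $2^{-N}$. The corollary is therefore optimal up to the additive $O(\log N)$ and the factor $O(N^2\log N)$.

It also determines, up to this factor, how badly partial transposition can fail as a relaxation of separability. For $X\geq0$, the maximum of $\Tr X\tau$ over PPT states $\tau$ is at most $2^N$ times its maximum over separable states. For the projector onto the range of $\rho$, the ratio is at least $1/\mu_N$.
\end{note}

\begin{note}
The only non-explicit ingredient in \eqref{eq:rho} is $G$, and a Gaussian matrix works with probability at least $1/4$. The exact Schmidt number guaranteed here is smaller than that in \cite{JL}. The new feature is its stability: every state within trace distance $1/2$ of $\rho$ has Schmidt number at least $1/(2\mu_N)=\Omega\big(2^N/(N^2\log N)\big)$.
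\end{note}

\section{Conclusions}

Positivity under partial transposition forbids distillation. Yet, relative to the size of the smaller party, it places no leading-order restriction on the entanglement cost, the relative entropy of entanglement or the distance from separability. The mechanism is a family of lattice states whose rank exceeds the larger local dimension by a fraction $h^2$, while their entanglement is at least of order $h$. Tensor powers amplify this difference, and a random local map then removes the excess dimension of one party.

Our construction needs $M$ to be larger than $N$. It does not determine the optimal behaviour for equal parties, and we do not know whether $M=(1+o(1))N$ can suffice. It also remains open whether the polylogarithmic factors are necessary, and whether $G$ can be chosen explicitly.

\end{document}
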